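\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[round]{natbib}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}

\title{A short proof of the map between marginal log-linear parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short, self-contained proof of Evans' theorem relating the
  log-linear parameters of a contingency table to those of its
  margins.  Summing the log-linear expansion over the discarded
  variables yields a closed formula, from which each assertion of the
  theorem can be read off.  The same formula produces a complete
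  parameterization with three margins that is not smooth, contrary to
  a corollary and a conjecture of Evans.  We also prove his theorem on
  cyclic conditional distributions by a single matrix inversion.
\end{abstract}

\section{Introduction}

Hypotheses about a contingency table often concern several of its
margins at once.  The marginal log-linear (MLL) parameters of
\citet{br:02} express many such hypotheses as linear constraints.  If
the constrained parameters belong to a smooth parameterization of the
whole table, the resulting model is a curved exponential family
\citep[see also][]{rudas:10}.

Deciding whether a collection of MLL parameters is smooth requires
knowing how a parameter changes when its margin is enlarged.  This is
the subject of the main theorem of \citet[Theorem 3.1]{evans:15}, which
makes three assertions: the change is a smooth function of the
parameters of a conditional distribution; it is zero under a certain
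conditional independence; and its derivatives are signed sums of
conditional probabilities.

Evans starts from the factorization of a distribution into a marginal
and a conditional, and then needs a separate argument for each
assertion.  The first uses the fact, stated there without proof, that
conditional distributions are smoothly parameterized by MLL parameters.
The second is quoted from \citet[Lemma 2.9]{er:13}.  The third is
obtained by differentiating the joint and marginal probabilities,
cancelling one sum and re-indexing another.

The proof given here needs none of these steps.  We split the
\emph{effects} according to whether they involve a discarded variable,
and sum those variables out.  The change in a parameter is then one
coefficient of a log-partition function, and all three assertions
follow from that formula.

Section \ref{sec:mllps} fixes notation and describes earlier work, and
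Section \ref{sec:map} contains the proof.  The later sections are not
needed for it, and deal with the other two methods of
\citet{evans:15}.  Section \ref{sec:fixed} shows that his criterion for
three margins is false as stated, and proves it under an extra
hypothesis.  Section \ref{sec:cycles} treats cyclic parameterizations,
and Section \ref{sec:discuss} concludes.  Results of \citet{evans:15}
are numbered as in arXiv:1406.6766.

\section{Marginal Log-Linear Parameters} \label{sec:mllps}

Let $p$ be a strictly positive distribution of finitely many binary
variables $X_v \in \{0,1\}$, $v \in V$.  Its marginals and conditionals
are written $p_M$ and $p_{A|M}$, and $MA$ stands for $M \cup A$.  Put
$|x_L| = \sum_{v \in L} x_v$ and $\chi_L(x) = (-1)^{|x_L|}$, so that
$\chi_K \chi_L = \chi_{K \triangle L}$.  If $v \in L$ then $\chi_L$ sums
to zero over $x_v$.  The $\chi_L$ are therefore orthogonal, and any
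function $g$ of $x_M$ has the unique expansion
\[
g = \sum_{L \subseteq M} [g]_L \, \chi_L, \qquad
[g]_L = 2^{-|M|} \sum_{x_M} \chi_L(x) \, g(x_M).
\]
For the same reason, $[g]_L = 0$ if $g$ does not depend on $x_v$ for
some $v \in L$.

\begin{dfn}
  For $L \subseteq M \subseteq V$, the \emph{MLL parameter} with effect
  $L$ and margin $M$ is $\lambda_L^M = [\log p_M]_L$.  We write
  $\eta_L = \lambda_L^V$ and, for disjoint $A$ and $M$,
  \[
  \bs\lambda_{A|M} =
  (\lambda_J^{MA} : J \subseteq MA, \ J \cap A \neq \emptyset).
  \]
\end{dfn}

The $\eta_L$ with $L \neq \emptyset$ form a coordinate system
$\bs\eta \in \reals^d$, $d = 2^{|V|}-1$, for the positive distributions;
$\eta_\emptyset$ only normalizes.  Partial derivatives refer to these
coordinates.

\begin{dfn}
  Let $\mathcal{P}$ be a collection of pairs $(L,M)$ with
  $\emptyset \neq L \subseteq M \subseteq V$, and let
  $\bs\lambda_{\mathcal{P}}$ be the vector of the corresponding
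  $\lambda_L^M$.  We call $\mathcal{P}$ \emph{complete} if it assigns
  each non-empty $L \subseteq V$ to exactly one margin.  We call
  $\bs\lambda_{\mathcal{P}}$ \emph{smooth} if
  $\bs\eta \mapsto \bs\lambda_{\mathcal{P}}$ is a diffeomorphism onto an
  open subset of $\reals^d$, and \emph{variation independent} when that
  subset is all of $\reals^d$.
\end{dfn}

\subsection{Existing Results}

\citet{br:02} proved that smoothness requires completeness, and that a
complete collection is smooth if it is hierarchical, meaning that for
some ordering of the margins each effect is assigned to the first one
containing it.  \citet{forcina:12} settled the case of two margins, and
\citet{evans:15} conjectured that completeness always suffices.

The ingredients of our proof are old.  Summing a log-linear expansion
over some of its variables is the classical way to study collapsibility
\citep{bfh:75, whittemore:78}, and it is a basic property of exponential
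families that the gradient of the log-partition function is the mean.
The closest work we know of is that of \citet{gv:17}, who carry Evans'
decomposition over to general finite variables.  The function $d^{(M)}$
in their collapsibility criteria, defined there from cell
probabilities, equals our $\log Z$.  Relations between parameters in
different margins are also studied by \citet{sd:18} and
\citet{forcina:22}, and a matrix form of the Jacobian appears in
\citet{ef:13}.  The simplification here comes from writing $Z$ directly
in terms of $\bs\lambda_{A|M}$, so that one formula gives the whole
theorem.

\section{The Map between Margins} \label{sec:map}

\begin{thm}[\citealp{evans:15}, Theorem 3.1] \label{thm:main}
  Suppose $A, M \subseteq V$ are disjoint and
  $\emptyset \neq L \subseteq M$.
  \begin{enumerate}
  \item[(i)] There is a smooth function $f$ such that
    $\lambda_L^{MA} = \lambda_L^M + f(\bs\lambda_{A|M})$.
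  \item[(ii)] If $X_A \indep X_v \,|\, X_{M \setminus \{v\}}$ for some
    $v \in L$, then $f(\bs\lambda_{A|M}) = 0$.
  \item[(iii)] For every $K \subseteq V$ with $K \nsubseteq M$,
    \[
    \frac{\partial \lambda_L^M}{\partial \eta_K} = 2^{-|M|} \sum_{x_V}
    (-1)^{|x_{K \triangle L}|} \, p(x_{V \setminus M} \,|\, x_M).
    \]
  \end{enumerate}
\end{thm}

\begin{proof}
  Split the expansion of $\log p_{MA}$ as $u(x_M) + w(x_M, x_A)$, where
  $u$ collects the terms $\lambda_J^{MA} \chi_J$ with $J \subseteq M$
  and $w$ those with $J \cap A \neq \emptyset$.  Put
  $Z(x_M) = \sum_{x_A} e^{w}$.  Summing out $x_A$ gives
  \begin{align}
    p_M = e^u Z, \qquad p_{A|M} = e^w / Z. \label{eqn:split}
  \end{align}
  Take logarithms in the first equation and compare coefficients of
  $\chi_L$:
  \begin{align}
    \lambda_L^M = \lambda_L^{MA} + [\log Z]_L. \label{eqn:key}
  \end{align}

  (i) The coefficients of $w$ are the entries of $\bs\lambda_{A|M}$, and
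  $Z$ is a sum of exponentials of linear forms in them.  So
  $f = -[\log Z]_L$ is a smooth function of $\bs\lambda_{A|M}$.

  (ii) Each term of $w$ averages to zero over $x_A$, so by
  (\ref{eqn:split}) the average of $\log p_{A|M}$ over $x_A$ is
  $-\log Z$.  Under the stated independence this does not depend on
  $x_v$, and hence $[\log Z]_L = 0$.

  (iii) Take $A = V \setminus M$.  Then $\eta_K$ is the coefficient of
  $\chi_K$ in $w$, so
  $\partial \log Z / \partial \eta_K = \sum_{x_A} \chi_K e^w / Z
  = \sum_{x_A} \chi_K \, p_{A|M}$.  Insert this in the derivative of
  (\ref{eqn:key}), where $\lambda_L^{MA} = \eta_L$ is held fixed, and
  use $\chi_K \chi_L = \chi_{K \triangle L}$.
\end{proof}

\begin{rmk}
  The proof applies unchanged to $L = \emptyset$, if the table is left
  unnormalized so that $\eta_\emptyset$ is a free coordinate.  It also
  applies to variables with any finite number of levels.  In that case
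  replace $[g]_L \chi_L$ by the $L$-term in the analysis of variance
  expansion of $g$, which again sums to zero over each of its
  arguments.  Part (iii) then says that the derivative of
  $\lambda_L^M$ along a $K$-term $h$ is the $L$-term of
  $\mathbb{E}(h \,|\, X_M)$.
\end{rmk}

\subsection{Nested Margins}

\begin{cor}[\citealp{evans:15}, Corollary 3.6]
  If $\mathcal{P}$ is complete and its margins are totally ordered by
  inclusion, then $\bs\lambda_{\mathcal{P}}$ is smooth and variation
  independent.
\end{cor}

\begin{proof}
  Let $(L,M) \in \mathcal{P}$.  By (\ref{eqn:key}) with
  $A = V \setminus M$, the difference $\lambda_L^M - \eta_L$ is a smooth
  function of the $\eta_K$ with $K \nsubseteq M$.  Each such $K$ is
  assigned to a margin larger than $M$.  The system is thus triangular:
  for any $\bs\lambda_{\mathcal{P}} \in \reals^d$ we can solve for
  $\bs\eta$ uniquely and smoothly, working downwards from the margin
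  $V$.
\end{proof}

\section{Fixed Point Mappings} \label{sec:fixed}

Evans views (\ref{eqn:key}), with $A = V \setminus M$, as a fixed point
equation for $\bs\eta$.  The estimate he uses is a case of Parseval's
identity.

\begin{lem}[\citealp{evans:15}, Lemma 4.2] \label{lem:parseval}
  Let $\epsilon = \min_{x_V} p(x_V)$ and
  $\emptyset \neq K \subseteq V \setminus M$.  The matrix
  $(\partial \lambda_L^M / \partial \eta_{JK})$, indexed by
  $\emptyset \neq L \subseteq M$ and $J \subseteq M$, has operator norm
  at most $1 - 2\epsilon$.  In particular, the squares in any row or
  column sum to at most $1 - \epsilon$.
\end{lem}

\begin{proof}
  Put $m(x_M) = \mathbb{E}(\chi_K \,|\, X_M = x_M)$.  Both signs of
  $\chi_K$ have conditional probability at least $\epsilon$, so
  $|m| \leq 1 - 2\epsilon$.  By Theorem \ref{thm:main}(iii) the $(L,J)$
  entry is $[m \chi_J]_L$.  We therefore have a submatrix of
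  multiplication by $m$, written in an orthonormal basis.
\end{proof}

From the bound on columns, Lemma 4.5 and Corollary 4.6 of
\citet{evans:15} infer that the fixed point map is a contraction, and so
that every complete collection with at most three margins is smooth.
However, a matrix whose columns have length less than one may have
spectral radius greater than one, and the conclusion can fail.

\begin{prop} \label{prop:counter}
  For the complete collection
  \[
  \mathcal{P}: \quad
  \begin{array}{r|l}
    M & L \\ \hline
    4 & 4 \\
    123 & 1, \ 2, \ 3 \\
    1234 & \text{all other effects}
  \end{array}
  \]
  the map $\bs\eta \mapsto \bs\lambda_{\mathcal{P}}$ has a singular
  Jacobian at some point, and is not injective.
\end{prop}

\begin{proof}
  Let $S = \chi_1 + \chi_2 + \chi_3$, fix $\beta > 0$, and consider
  \[
  p \propto \exp(a S + b \chi_4 + \beta S \chi_4),
  \qquad (a,b) \in \reals^2.
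  \]
  The parameters that $\mathcal{P}$ takes from the margin $1234$ do not
  depend on $(a,b)$.  For the margins $123$ and $4$ we have
  $Z = 2\cosh(b + \beta S)$ and $Z = \{2\cosh(a + \beta \chi_4)\}^3$
  respectively.  So (\ref{eqn:key}) gives $\lambda_i^{123} = a + F(b)$
  for $i = 1,2,3$ and $\lambda_4^4 = b + G(a)$, where
  \[
  F(b) = \frac18 \log
  \frac{\cosh(b+3\beta)\cosh(b+\beta)}{\cosh(b-3\beta)\cosh(b-\beta)},
  \qquad
  G(a) = \frac32 \log \frac{\cosh(a+\beta)}{\cosh(a-\beta)}.
  \]
  With $\tau = \tanh\beta$, the Jacobian of
  $(a,b) \mapsto (a + F(b), \, b + G(a))$ at the origin has determinant
  \[
  D = 1 - F'(0) G'(0)
    = 1 - \tfrac34 \tanh\beta \, (\tanh\beta + \tanh 3\beta)
    = \frac{1 - 3\tau^4}{1 + 3\tau^2}.
  \]
  When $\tau = 3^{-1/4}$, some non-zero direction in the $(a,b)$-plane
  is therefore annihilated by the Jacobian of
  $\bs\lambda_{\mathcal{P}}$.

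  When $\tau > 3^{-1/4}$, put $H(b) = b + G(-F(b))$.  Since
  $F(0) = G(0) = 0$, we have $H(0) = 0$ and $H'(0) = D < 0$.  Since
  $|G| \leq 3\beta$, we have $H(b) \to \infty$ as $b \to \infty$.  So
  $H(b^*) = 0$ for some $b^* > 0$, and the distinct distributions given
  by $(0,0)$ and $(-F(b^*), b^*)$ have the same
  $\bs\lambda_{\mathcal{P}}$.
\end{proof}

The following weaker criterion is valid, and covers Example 4.1 of
\citet{evans:15}.

\begin{prop} \label{prop:three}
  Let $\mathcal{P}$ be complete with margins $M$, $N$ and $V$.  Suppose
  that $L \setminus N$ is the same for all effects $L$ assigned to $M$,
  and that $L \setminus M$ is the same for all effects $L$ assigned to
  $N$.  Then $\bs\lambda_{\mathcal{P}}$ is smooth.
\end{prop}

\begin{proof}
  Fix the $\eta_L$ whose effects are assigned to $V$.  By
  (\ref{eqn:key}), the map from the remaining $\eta_L$ to the remaining
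  parameters has a Jacobian of the form
  $\bigl(\begin{smallmatrix} I & B \\ C & I \end{smallmatrix}\bigr)$.
  Each of $B$ and $C$ is either zero or a submatrix of a matrix as in
  Lemma \ref{lem:parseval}, and so has norm less than one.  The Jacobian
  thus has positive definite symmetric part.  It is non-singular, and
  integrating it along line segments shows that the map is injective.
\end{proof}

\section{Cyclic Parameterizations} \label{sec:cycles}

Evans' second theorem recovers marginals from a cycle of conditionals.
He identifies a marginal as the invariant distribution of a Markov
chain, and appeals to its uniqueness and to the smooth dependence of the
kernel of a matrix on its entries.  Both appeals can be avoided by
solving the invariance equation.  The solution is the classical formula
in terms of expected visits between returns to a state
\citep[Section 1.7]{norris:97}, and it is quickly checked directly.

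\begin{thm}[\citealp{evans:15}, Theorem 5.1] \label{thm:cycle}
  Let $A_1, \ldots, A_k$ be disjoint sets of variables, $k \geq 2$, and
  put $A_0 = A_k$.  Each marginal $p_{A_i}$ is a smooth, indeed
  rational, function of the positive conditionals $p_{A_j | A_{j-1}}$,
  $j = 1, \ldots, k$.
\end{thm}

\begin{proof}
  Write the marginals as row vectors $\pi_j$ and the conditionals as
  stochastic matrices $P_j$, so that $\pi_j = \pi_{j-1} P_j$.  Then
  $\pi_0 = \pi_0 P_1 \cdots P_k$.  Let $T$ be $P_1 \cdots P_k$ with its
  first column replaced by zeros, so that $\pi_0 (I - T)$ is a positive
  multiple of $e = (1, 0, \ldots, 0)$.  The row sums of $T$ are less
  than one, so $I - T$ has inverse $\sum_{n \geq 0} T^n$.  Hence $\pi_0$
  is $e (I-T)^{-1}$ divided by the sum of its entries, which is at least
  one, and $\pi_i = \pi_0 P_1 \cdots P_i$.
\end{proof}

We finish with Evans' application to the loop model of
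\citet{forcina:12},
\begin{align}
  X_1 \indep X_2 \,|\, X_3, \qquad X_1 \indep X_3 \,|\, X_4, \qquad
  X_1 \indep X_4 \,|\, X_2. \label{eqn:loop}
\end{align}

\begin{cor}[\citealp{evans:15}, Example 5.4]
  The vector
  \[
  \bs\lambda = (\bs\lambda_{2|13}, \, \bs\lambda_{3|14}, \,
  \bs\lambda_{4|12}, \, \eta_1, \, \eta_{234}, \, \eta_{1234})
  \in \reals^{15}
  \]
  is smooth, and (\ref{eqn:loop}) is a curved exponential family.
\end{cor}

\begin{proof}
  By (\ref{eqn:split}), $\bs\lambda$ determines $p_{2|13}$, $p_{3|14}$
  and $p_{4|12}$.  For fixed $x_1$ these form a cycle, so Theorem
  \ref{thm:cycle} gives the one-way, and hence the two-way, margins of
  $q = p_{234|1}(\cdot \,|\, x_1)$.  These fix every coefficient of $q$
  except $s = [q]_{234}$.  On the interval of $s$ where $q > 0$, the
  quantity $[\log q]_{234}$ has derivative $\frac18 \sum 1/q > 0$, and
  it must equal $\eta_{234} + (-1)^{x_1} \eta_{1234}$.  This determines
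  $s$, smoothly by the implicit function theorem.  Knowing $p_{234|1}$,
  we obtain $\lambda_1^1$, and so $p_1$, from $\eta_1$ by
  (\ref{eqn:key}); here $-\log Z$ is the average of $\log p_{234|1}$.

  Thus $\bs\eta \mapsto \bs\lambda$ is injective.  Each step above is
  defined and smooth for all nearby vectors in $\reals^{15}$, so the map
  has smooth local left inverses and its Jacobian is non-singular.
  Finally, (\ref{eqn:split}) shows that $p_{2|13}$ is free of $x_1$
  exactly when $\lambda_{12}^{123} = \lambda_{123}^{123} = 0$, and
  likewise for the other two conditionals.  So (\ref{eqn:loop}) sets six
  coordinates of $\bs\lambda$ to zero.
\end{proof}

\section{Discussion} \label{sec:discuss}

All of Theorem \ref{thm:main} follows from (\ref{eqn:split}), using only
the orthogonality of the $\chi_L$ and the derivative of a logarithm.
The proof also gives $f$ in closed form, which is what makes the
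calculation in Proposition \ref{prop:counter} short.

That proposition refutes Lemma 4.5, Corollary 4.6 and Conjecture 6.1 of
\citet{evans:15}; we have not found such an example in the literature.
It does not affect his two theorems or the loop model, all of which are
proved above.  The example has four variables, so it leaves open whether
every complete collection on three binary variables is smooth.  It also
leaves open the smoothness of the conditional independence model in his
Example 5.7.

\end{document}
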